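\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Ma}{Main Theorem 1}
\newtheorem*{Mb}{Main Theorem 1'}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of Aino's sphere theorem]{A short proof of Aino's sphere theorem on eigenvalue pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Aino's theorem that a closed $n$-manifold with $\Ric\geq -Kg$ and $\diam\leq D$ is Gromov-Hausdorff close to the unit sphere if it carries $n$ independent approximate solutions of the Obata equation.
The proof uses neither volume convergence nor the structure theory of Ricci limits, and it improves the exponent in the estimate from $1/(1000n^2)$ to $1/(4n+4)$.
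\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this note is to simplify the proof of Aino's stability theorem \cite{Ai} for the Obata equation.
Throughout, $n\geq 2$, closed manifolds are connected, and $S^n\subset\mathbb{R}^{n+1}$ is the unit sphere with its intrinsic distance.
The underlying rigidity statement is classical.
\begin{Thm}[\cite{Ob}]
A closed Riemannian $n$-manifold on which $\nabla^2 f+fg=0$ has a non-zero solution is isometric to $S^n$.
\end{Thm}
When $\Ric\geq(n-1)g$, an eigenfunction of the Laplacian with eigenvalue near $n$ solves this equation approximately.
In that setting stability was proved by Petersen for $n+1$ such eigenvalues, and by Aubry for $n$ of them.
\begin{Thm}[\cite{Au}, \cite{Pe1}]
For each $\epsilon>0$ there is $\delta(n,\epsilon)>0$ such that every closed Riemannian $n$-manifold with $\Ric\geq(n-1)g$ whose $n$-th positive eigenvalue is at most $n+\delta$ satisfies $d_{GH}(M,S^n)\leq\epsilon$.
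\end{Thm}
Aubry works with a bundle that goes back to Ruh \cite{Ru}.
It is the orthogonal sum $E=TM\oplus\mathbb{R}e$, where $e$ is a unit section of a trivial line bundle, with the metric connection determined by
\begin{equation}\label{conn}
\nabla^E_X Y=\nabla_XY-g(X,Y)e,\qquad \nabla^E_Xe=X\qquad(X,Y\in\Gamma(TM)).
\end{equation}
Let $\lambda_1(\bar\Delta^E)\leq\lambda_2(\bar\Delta^E)\leq\cdots$ be the eigenvalues of $\bar\Delta^E=(\nabla^E)^\ast\nabla^E$.
Aino \cite[Main Theorem 1]{Ai} proved that, under an arbitrary lower Ricci bound and a diameter bound, $M$ is close to $S^n$ whenever $\lambda_n(\bar\Delta^E)$ is small.
We prove this theorem in the following quantitative form, with no assumption on orientability or volume.
\begin{Ma}
For $n\geq2$ and $K,D>0$ there is a constant $C(n,K,D)$ such that every closed Riemannian $n$-manifold $(M,g)$ with $\Ric\geq-Kg$ and $\diam(M)\leq D$ satisfies
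\[
d_{GH}(M,S^n)\leq C(n,K,D)\,\lambda_n(\bar\Delta^E)^{\frac1{4(n+1)}}.
\]
\end{Ma}
\begin{Rem}
The exponent obtained in \cite{Ai} is $1/(1000n^2)$. We do not claim that ours is sharp.
\end{Rem}
The version for functions, \cite[Main Theorem 1']{Ai}, follows at once. All $L^p$-norms are taken with respect to the normalized volume.
\begin{Mb}
Let $(M,g)$ be as above. If $\|\nabla^2f+fg\|_2\leq\delta\|f\|_2$ for every $f$ in some $n$-dimensional subspace of $C^\infty(M)$, then $d_{GH}(M,S^n)\leq C(n,K,D)\,\delta^{\frac1{2(n+1)}}$.
\end{Mb}
All of the analysis goes into the next proposition, in which $J\Psi$ denotes the signed Jacobian of $\Psi$.
\begin{Prop}\label{key}
For $n\geq 2$ and $K,D>0$ there are $\delta_1,C>0$ with the following property.
Let $(M,g)$ be an oriented closed Riemannian $n$-manifold with $\Ric\geq-Kg$ and $\diam(M)\leq D$.
Let $0<\delta\leq\delta_1$, and let $T_1,\ldots,T_n\in\Gamma(E)$ be $L^2$-orthonormal with $\|\nabla^ET_i\|_2\leq\delta$.
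Then there is a smooth map $\Psi=(\Psi_0,\ldots,\Psi_n)\colon M\to S^n$ such that:
\begin{itemize}
\item[(i)] $|\Psi(x)\cdot\Psi(y)-\cos d(x,y)|\leq C\delta^{\frac1{n+1}}$ for all $x,y\in M$.
\item[(ii)] $\|J\Psi-1\|_1\leq C\delta$.
\item[(iii)] If $\sigma$ is an orientation-reversing isometry of $M$ preserving each $T_i$, then $\Psi\circ\sigma=(-\Psi_0,\Psi_1,\ldots,\Psi_n)$.
\end{itemize}
\end{Prop}

Let us compare our argument with the earlier ones.
The only previous proofs of Aino's theorem that we know are the two in \cite{Ai}.
The second, in Appendix A there, relies on the theory of Ricci limit spaces.
We follow the outline of the first and replace its three difficult steps.
\begin{itemize}
\item[(a)] \emph{Construction of $\Psi$.}
In \cite{Ai} the sections are converted into functions by the Hodge decomposition and a spectral projection, and each function is studied near its maximum by a Cheng-Yau type estimate.
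We keep the frame of sections, read off (i) from parallel transport in $E$, and regularize by solving one linear equation.
\item[(b)] \emph{The diameter.}
Since the Myers theorem is not available, one has to show that $\diam(M)$ is not much larger than $\pi$ before (i) controls distances.
In \cite{Ai} this rests on a long decomposition of $M$ into pieces of small excess.
Here it follows from an elementary lemma on geodesic spaces which involves no curvature assumption (Lemma \ref{metric}).
\item[(c)] \emph{Orientability.}
In \cite{Ai} this step uses Colding's volume convergence theorem \cite{Co}, the Cheeger-Colding diffeomorphism theorem \cite{CC1} and a lemma of Aubry on free actions on spheres.
We use only the Bishop inequality and a count of preimages modulo $2$.
\end{itemize}

Several ideas are taken from earlier work.
Mapping $M$ to $S^n$ by normalized almost eigenfunctions and proving an estimate of type (i) is the scheme of \cite{Pe1}.
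The completion of $n$ sections by their wedge product, the computation of the degree from the determinant of the frame, and the use of equivariance on the orientation cover are due to Aubry \cite{Au}, and were adapted to the present setting in \cite{Ai}.
Aubry also uses the parity of the degree, in the case where all $n+1$ functions descend from the cover.
Integrating along geodesics by means of the segment inequality is the method of Cheeger and Colding \cite{CC2}.

The note is arranged as follows.

In section 2, we collect the standard inequalities that we need and prove Proposition \ref{key}.

In section 3, we show that $\Psi$ has degree one and almost preserves distances.

In section 4, we rule out non-orientable manifolds and deduce the main theorems.

\section{Pinching of $n$ sections}
This section is devoted to the proof of Proposition \ref{key}.

\subsection{Basic definitions and comparison theorems}
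In this section $(M,g)$ is a closed Riemannian $n$-manifold with $\Ric\geq-Kg$ and $\diam(M)\leq D$.
The letter $C$ stands for positive constants depending only on $n,K,D$, and ``$\delta$ is small'' means that $\delta$ is less than such a constant.
We write $\Delta=d^\ast d$ for the non-negative Laplacian on functions.
Tensors and linear maps carry the Hilbert-Schmidt norm.
The norms $\|\cdot\|_p$ on $M$ and on $M\times M$ refer to the volume measure normalized to have mass one.

Let $v(r)$ be the volume of an $r$-ball in the simply connected $n$-dimensional space of constant curvature $-K/(n-1)$.
We quote two comparison theorems.
\begin{Thm}[Bishop-Gromov, see {\cite[Chapter 7]{Pe2}}]\label{BG}
For $x\in M$ we have $\Vol(B_r(x))\leq v(r)$ for all $r>0$, and $\Vol(B_r(x))\geq C^{-1}r^n\Vol(M)$ for $0<r\leq1$. In particular, $\Vol(M)\leq v(D)$.
\end{Thm}
For almost every $(x,y)\in M\times M$ there is a unique minimal geodesic from $x$ to $y$.
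Let $I_h(x,y)$ be the integral of a function $h$ along it with respect to arc length.
\begin{Thm}[segment inequality, {\cite[Theorem 2.11]{CC2}}]
Every continuous function $h\geq0$ on $M$ satisfies $\|I_h\|_1\leq C\|h\|_1$.
\end{Thm}
Since $I_h^2\leq D\,I_{h^2}$, it follows that
\begin{equation}\label{seg}
\|I_h\|_2\leq C\|h\|_2.
\end{equation}
For smooth $f$ we have $|f(x)-f(y)|\leq I_{|df|}(x,y)$. Hence (\ref{seg}) gives the Poincar\'e inequality
\begin{equation}\label{poi}
\|f-\bar f\|_2\leq C\|df\|_2,
\end{equation}
where $\bar f$ is the mean of $f$. By density it holds for all $f\in W^{1,2}(M)$.

\subsection{Gradient estimate}
The following estimate is well known (see \cite[Section 3.1]{CTT}, for example). We include a proof.
\begin{Lem}\label{grad}
Every $f\in C^\infty(M)$ satisfies $\|df\|_\infty\leq\sqrt{1+K}\,(\|f\|_\infty+2\|\Delta f\|_\infty)$.
\end{Lem}
\begin{proof}
For $h\in C^\infty(M)$ put $h_t=e^{-t\Delta}h$.
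We have $(\partial_t+\Delta)h_t^2=-2|dh_t|^2$, and the Bochner formula gives $(\partial_t+\Delta)|dh_t|^2\leq2K|dh_t|^2$.
Thus $(1+K)h_t^2+t|dh_t|^2$ is a subsolution of the heat equation for $0\leq t\leq1$.
For these $t$, the maximum principle gives $t|dh_t|^2\leq(1+K)\|h\|_\infty^2$.
Apply this with $h=f$ and $h=\Delta f$ in the identity $f=e^{-\Delta}f+\int_0^1e^{-t\Delta}\Delta f\,dt$.
\end{proof}

\subsection{Almost parallel frame}
For the rest of this section $M$ is oriented, $\delta\leq1$, and $T_1,\ldots,T_n$ are as in Proposition \ref{key}.
We turn these sections into a bounded, almost parallel, almost orthonormal frame of $E$.

Orient $E$ by $(e,e_1,\ldots,e_n)$, where $(e_1,\ldots,e_n)$ is a positive orthonormal basis of $TM$.
The volume form $\omega$ of $E$ is parallel, because $\nabla^E$ is a metric connection.
Define smooth sections $S_0,\ldots,S_n$ by
\[
S_i=\frac{2T_i}{1+|T_i|^2}\quad(1\leq i\leq n),\qquad
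\langle S_0,\xi\rangle=\omega(\xi,S_1,\ldots,S_n)\quad(\xi\in E),
\]
and a fiberwise linear map $\Phi\colon E\to\mathbb{R}^{n+1}$ by $\Phi\xi=(\langle S_0,\xi\rangle,\ldots,\langle S_n,\xi\rangle)$.
Its covariant derivative is
\[
(\nabla_X\Phi)\xi=X(\Phi\xi)-\Phi\nabla^E_X\xi=\big(\langle\nabla^E_XS_i,\xi\rangle\big)_{i=0}^n.
\]
\begin{Lem}\label{frame}
We have $|S_i|\leq1$ for $0\leq i\leq n$, and
\[
\|\nabla\Phi\|_2+\|\Phi^\ast\Phi-\Id\|_2+\|\det\Phi-1\|_2\leq C\delta.
\]
\end{Lem}
\begin{proof}
Let $1\leq i,j\leq n$. The definition of $S_i$ gives, pointwise,
\[
|S_i|\leq1,\qquad|\nabla^ES_i|\leq2|\nabla^ET_i|,\qquad|S_i-T_i|\leq2\big||T_i|-1\big|.
\]
By Kato's inequality $|d|T_i||\leq|\nabla^ET_i|$ and (\ref{poi}), the function $|T_i|$ is within $C\delta$ of its mean in $L^2$.
As $\|T_i\|_2=1$, this mean is within $C\delta$ of $1$.
Hence $\|S_i-T_i\|_2\leq C\delta$, and the mean of $\langle S_i,S_j\rangle$ is within $C\delta$ of the Kronecker symbol $\delta_{ij}$.
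Since $\|d\langle S_i,S_j\rangle\|_2\leq4\delta$, another application of (\ref{poi}) yields
\begin{equation}\label{gram}
\|\langle S_i,S_j\rangle-\delta_{ij}\|_2\leq C\delta.
\end{equation}

The cross product $S_0$ is orthogonal to $S_1,\ldots,S_n$ and satisfies
\[
|S_0|\leq1,\qquad|\nabla^ES_0|\leq\sum_{i=1}^n|\nabla^ES_i|,\qquad
\det\Phi=|S_0|^2=\det\big(\langle S_i,S_j\rangle\big)_{i,j=1}^n.
\]
This gives the bounds on $\nabla\Phi$ and $\det\Phi$, and extends (\ref{gram}) to $0\leq i,j\leq n$.
In other words, $\|\Phi\Phi^\ast-\Id\|_2\leq C\delta$.
Finally, $E$ has rank $n+1$, so $\Phi^\ast\Phi$ and $\Phi\Phi^\ast$ have the same eigenvalues and $|\Phi^\ast\Phi-\Id|=|\Phi\Phi^\ast-\Id|$.
\end{proof}

\subsection{Modification of the position map}
Put $F=\Phi e$ and $A=\Phi|_{TM}$, a function and a $1$-form with values in $\mathbb{R}^{n+1}$.
On the round sphere they are the position vector and its differential.
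In general we have no pointwise bound for $dF$, so we replace $F$ by the unique solution $u\in C^\infty(M,\mathbb{R}^{n+1})$ of
\[
(\Delta+1)u=(n+1)F.
\]
\begin{Lem}\label{smooth}
We have $\|u\|_\infty+\|du\|_\infty\leq C$ and $\|u-F\|_2+\|du-A\|_2\leq C\delta$.
\end{Lem}
\begin{proof}
The components of $F$ are bounded by $1$.
The maximum principle gives $|u_i|\leq n+1$, hence $|\Delta u_i|\leq2(n+1)$, and Lemma \ref{grad} proves the first assertion.

By (\ref{conn}),
\[
(\nabla_X\Phi)e=dF(X)-A(X),\qquad(\nabla_X\Phi)Y=(\nabla_XA)(Y)+g(X,Y)F.
\]
Taking the trace of the second identity and using Lemma \ref{frame}, we obtain
\begin{equation}\label{first}
\|dF-A\|_2+\|d^\ast A-nF\|_2\leq C\delta.
\end{equation}
The difference $w=F-u$ solves
\[
(\Delta+1)w=\Delta F-nF=d^\ast(dF-A)+(d^\ast A-nF).
\]
Pairing with $w$ and integrating by parts gives $\|dw\|_2^2+\|w\|_2^2\leq C\delta(\|dw\|_2+\|w\|_2)$.
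So $\|dw\|_2+\|w\|_2\leq C\delta$, which together with (\ref{first}) proves the second assertion.
\end{proof}

\subsection{Almost cosine property}
We now check that $u/|u|$ has the required properties.
\begin{proof}[Proof of Proposition \ref{key}]
(i) Let $\gamma\colon[0,l]\to M$ be a unit speed minimal geodesic from $x$ to $y$.
By (\ref{conn}) we have $\nabla^E_{\dot\gamma}e=\dot\gamma$ and $\nabla^E_{\dot\gamma}\dot\gamma=-e$, so the unit section
\[
\xi(t)=(\cos t)\,e-(\sin t)\,\dot\gamma(t)
\]
is parallel along $\gamma$.
Since $\Phi\xi(0)=F(x)$ and $\langle\xi(l),e\rangle=\cos l$, we get
\[
|F(x)-\Phi\xi(l)|\leq\int_\gamma|\nabla\Phi|,\qquad
|\Phi\xi(l)\cdot F(y)-\cos l|\leq|\Phi^\ast\Phi-\Id|(y).
\]
Therefore, for almost all $(x,y)$,
\[
|F(x)\cdot F(y)-\cos d(x,y)|\leq C\,I_{|\nabla\Phi|}(x,y)+|\Phi^\ast\Phi-\Id|(y).
\]
By (\ref{seg}) and Lemma \ref{frame}, the right hand side has $L^2$-norm at most $C\delta$.
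By Lemma \ref{smooth}, the function
\[
G(x,y)=u(x)\cdot u(y)-\cos d(x,y)
\]
therefore satisfies $\|G\|_2\leq C\delta$.
The same lemma shows that $G$ is bounded by some $L=L(n,K,D)$ and is $L$-Lipschitz in each variable.

Let $m=|G(x_0,y_0)|$ be the maximum of $|G|$, and put $r=m/(4L)\leq1$.
Then $|G|\geq m/2$ on $B_r(x_0)\times B_r(y_0)$, so Theorem \ref{BG} gives $m^{2n+2}\leq C\|G\|_2^2$. Thus
\[
\|G\|_\infty\leq C\delta^{\frac1{n+1}}.
\]
Taking $x=y$ shows that $\big||u|^2-1\big|\leq C\delta^{\frac1{n+1}}$ everywhere.
For small $\delta$ we therefore have $|u|\geq1/2$, and $\Psi=u/|u|$ is smooth and satisfies (i).

(ii) For a positive orthonormal basis $(e_1,\ldots,e_n)$ of $TM$,
\begin{align*}
J\Psi&=|u|^{-n-1}\det\big(u,du(e_1),\ldots,du(e_n)\big),\\
\det\Phi&=\det\big(F,A(e_1),\ldots,A(e_n)\big).
\end{align*}
All the columns are bounded by $C$, and $\big||u|-1\big|\leq|u-F|+|\Phi^\ast\Phi-\Id|$. Hence
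\[
|J\Psi-\det\Phi|\leq C\big(|u-F|+|du-A|+|\Phi^\ast\Phi-\Id|\big),
\]
and (ii) follows from Lemmas \ref{frame} and \ref{smooth}.

(iii) The isometry $\sigma$ acts on $E$ by $X+ae\mapsto d\sigma(X)+ae$.
This action preserves $e,S_1,\ldots,S_n$ and changes the sign of $\omega$.
So $F_1,\ldots,F_n$ are $\sigma$-invariant, while $F_0=\omega(e,S_1,\ldots,S_n)$ changes sign.
As $(\Delta+1)^{-1}$ commutes with isometries, the same holds for $u$, and hence for $\Psi$.
\end{proof}

\section{The approximation map}
In this section we draw the metric and topological consequences of Proposition \ref{key}.

\subsection{From the cosine to the distance}
The following lemma takes the place of the Myers theorem.
To bound $d(x,y)$, we find a point at distance about $\pi/2$ from both $x$ and $y$; it lies over a pole of the great circle traced by a geodesic from $x$ to $y$.
The configuration resembles the one in the usual proof of the diameter bound for Alexandrov spaces of curvature at least $1$ (see \cite{AKP}).
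\begin{Lem}\label{metric}
Let $(X,d)$ be a geodesic space, $n\geq2$ and $0<\tau\leq1/25$.
Suppose that $\Psi\colon X\to S^n$ is surjective and that
\begin{equation}\label{cos}
|\Psi(x)\cdot\Psi(y)-\cos d(x,y)|\leq\tau^2\qquad(x,y\in X).
\end{equation}
Then $|d(x,y)-d_{S^n}(\Psi(x),\Psi(y))|\leq50\tau$ for all $x,y\in X$.
\end{Lem}
\begin{proof}
We first show that $\diam(X)\leq\pi+16\tau$.
Since $X$ is geodesic and $\pi+16\tau<3\pi/2$, it suffices to bound $d(x,y)$ when $d(x,y)=2l\leq3\pi/2$.
Let $m$ be a midpoint of $x$ and $y$. Expanding the square and using (\ref{cos}), we get
\[
|\Psi(x)+\Psi(y)-2(\cos l)\Psi(m)|^2\leq2+2\cos2l-4\cos^2l+10\tau^2=10\tau^2.
\]
As $n\geq2$ and $\Psi$ is surjective, there is $q\in X$ with $\Psi(q)$ orthogonal to $\Psi(x)$ and $\Psi(m)$.
The last inequality then gives $|\Psi(q)\cdot\Psi(y)|\leq\sqrt{10}\,\tau$.

Put $k=\lfloor d(q,m)/\pi\rfloor$, and let $z$ be the point at distance $k\pi$ from $q$ on a minimal geodesic from $q$ to $m$.
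Then $d(z,m)<\pi$, and $|\Psi(z)-(-1)^k\Psi(q)|^2\leq2\tau^2$ by (\ref{cos}).
Hence, for each $p\in\{x,m,y\}$,
\[
|\cos d(z,p)|\leq\sqrt{10}\,\tau+\sqrt2\,\tau+\tau^2\leq5\tau.
\]
So $d(z,p)$ is within $8\tau$ of an odd multiple of $\pi/2$, and in particular
\[
d(z,p)\leq\frac\pi2+8\tau\qquad\text{or}\qquad d(z,p)\geq\frac{3\pi}2-8\tau.
\]
For $p=m$ the first alternative holds, because $d(z,m)<\pi$.
For $p=x,y$ we then have $d(z,p)\leq d(z,m)+l\leq5\pi/4+8\tau<3\pi/2-8\tau$, so the first alternative holds again.
Thus $d(x,y)\leq d(x,z)+d(z,y)\leq\pi+16\tau$.

Now take any $x,y\in X$, and put $a=\min\{d(x,y),\pi\}$ and $b=d_{S^n}(\Psi(x),\Psi(y))$.
The diameter bound gives $|d(x,y)-a|\leq16\tau$ and $|\cos d(x,y)-\cos a|\leq128\tau^2$.
Since $a,b\in[0,\pi]$,
\[
\frac2{\pi^2}(a-b)^2\leq2\sin^2\frac{a-b}2\leq|\cos a-\cos b|\leq129\tau^2.
\]
Hence $|a-b|\leq26\tau$, and the lemma follows.
\end{proof}
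\begin{Rem}
The double covering of $S^1$ shows that the lemma fails for $n=1$.
\end{Rem}

\subsection{Mapping degree}
The Jacobian estimate makes the degree of $\Psi$ positive, and the Bishop inequality makes it less than $2$.
\begin{Lem}\label{degree}
If $\delta$ is small in Proposition \ref{key}, then $d_{GH}(M,S^n)\leq C\delta^{\frac1{2(n+1)}}$ and $\deg\Psi=1$.
\end{Lem}
\begin{proof}
For every open set $B\subset S^n$ we have the degree formula
\begin{equation}\label{deg}
\deg\Psi\cdot\Vol(B)=\int_{\Psi^{-1}(B)}J\Psi\,d\mu_g,
\end{equation}
where $\mu_g$ is the Riemannian measure.
Taking $B=S^n$ and using Proposition \ref{key} (ii), we see that $\deg\Psi>0$. So $\Psi$ is surjective.
By Proposition \ref{key} (i) and Lemma \ref{metric}, it changes distances by at most $\epsilon=C\delta^{\frac1{2(n+1)}}$.
Hence $d_{GH}(M,S^n)\leq\epsilon$.

The ratio of $v(r)$ to the volume of an $r$-ball in $S^n$ tends to $1$ as $r\to0$.
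Fix $r=r(n,K)\in(0,1)$ for which it is less than $2$.
Take $p\in M$ and $B=B_r(\Psi(p))$, so that $\Psi^{-1}(B)\subset B_{r+\epsilon}(p)$.
By (\ref{deg}), Proposition \ref{key} (ii) and Theorem \ref{BG},
\[
\deg\Psi\cdot\Vol(B)\leq\Vol(\Psi^{-1}(B))+C\delta\Vol(M)\leq v(r+\epsilon)+C\delta\,v(D).
\]
For small $\delta$ the right hand side is less than $2\Vol(B)$. Thus $\deg\Psi=1$.
\end{proof}

\section{Proof of main theorems}
It remains to exclude non-orientable manifolds.
We use the following basic fact on the degree modulo $2$ \cite[\S4]{Mi}.
If $M$ is a closed $n$-manifold, orientable or not, and $f\colon M\to\mathbb{R}^n$ is smooth, then every regular value of $f$ has an even number of preimages.
Indeed, the parity does not depend on the regular value, and $f$ is not surjective.

\begin{proof}[Proof of Main Theorem 1]
Since $d_{GH}(M,S^n)\leq\max\{D,\pi\}$, it is enough to prove $d_{GH}(M,S^n)\leq C\delta^{\frac1{2(n+1)}}$ whenever $\delta>0$ is small and $\lambda_n(\bar\Delta^E)\leq\delta^2$.
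Let $T_1,\ldots,T_n$ be $L^2$-orthonormal eigensections for the first $n$ eigenvalues, so that $\|\nabla^ET_i\|_2\leq\delta$.
If $M$ is orientable, Lemma \ref{degree} gives the estimate.

Suppose that $M$ is not orientable.
Its orientation cover $\widetilde M$ is connected, with $\Ric\geq-Kg$ and $\diam(\widetilde M)\leq2D$.
The lifts of the $T_i$ satisfy the hypotheses of Proposition \ref{key}, with $2D$ in place of $D$.
They are preserved by the deck transformation $\sigma$, which reverses the orientation.
Let $\Psi\colon\widetilde M\to S^n$ be the resulting map.
By Proposition \ref{key} (iii), $(\Psi_1,\ldots,\Psi_n)$ descends to a smooth map $f\colon M\to\mathbb{R}^n$.

By Sard's theorem, $\Psi$ has a regular value $(a_0,a)\in S^n\subset\mathbb{R}\times\mathbb{R}^n$ with $a_0>0$.
The two lifts of a point of $f^{-1}(a)$ are sent by $\Psi$ to $(a_0,a)$ and $(-a_0,a)$, one to each.
So the covering map restricts to a bijection from $\Psi^{-1}(a_0,a)$ onto $f^{-1}(a)$.
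Moreover $a$ is a regular value of $f$, because the projection $S^n\to\mathbb{R}^n$ is a local diffeomorphism at $(a_0,a)$.
Hence $\Psi^{-1}(a_0,a)$ has an even number of points, and $\deg\Psi$ is even.
This contradicts Lemma \ref{degree}.
\end{proof}

\begin{proof}[Proof of Main Theorem 1']
The linear map $f\mapsto S_f=\nabla f+fe$ is injective, and $\|S_f\|_2\geq\|f\|_2$.
By (\ref{conn}), $\nabla^E_XS_f=\nabla_X\nabla f+fX$, so $\|\nabla^ES_f\|_2=\|\nabla^2f+fg\|_2\leq\delta\|S_f\|_2$ on the given subspace.
The min-max principle yields $\lambda_n(\bar\Delta^E)\leq\delta^2$, and Main Theorem 1 applies.
\end{proof}

\end{document}
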